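\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\wh}{\widehat}

\title{Poisson groupoids and intersection numbers on doubled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wh\Sigma$ be the double of a compact oriented surface $\Sigma$ along part of its boundary, and let $G$ be a connected Lie group with a quadratic Lie algebra. \'Alvarez proved that a smooth moduli space of flat $G$-bundles over $\wh\Sigma$ with mirror-symmetric boundary conditions is a Poisson groupoid. His proof uses multiplicative Courant algebroids and the reduction of morphisms of Manin pairs. We deduce the same theorem directly from two facts:
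\begin{enumerate}
\item the moduli space is a quotient of a smooth equivalence relation between flat bundles over $\Sigma$;
\item its Poisson bracket is a sum over crossings and endpoints of curves, so it equals the contribution of one half of $\wh\Sigma$ minus that of the other.
\end{enumerate}
The compatibility of the bracket with the multiplication is then a telescoping sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poisson groupoids \cite{Wei} generalize both Poisson groups and symplectic groupoids, and many of them can be realized as moduli spaces of flat bundles. In such a realization the multiplication is usually easy to write down. The work lies in showing that it is compatible with the Poisson bracket.

Consider a compact oriented surface $\Sigma$, a finite set $V\subset\partial\Sigma$ and a Lie group $G$ with a quadratic Lie algebra. Extending \cite{AKM}, Li-Bland and \v{S}evera \cite{LS1,LS2} constructed a quasi-Poisson structure on $M=\hom(\Pi_1(\Sigma,V),G)$. They showed that suitable boundary conditions, called decorations, produce Poisson manifolds as subquotients of $M$. The main theorem of \'Alvarez \cite[Thm.~3.5]{Alv} says that this Poisson manifold is a Poisson groupoid when the surface is a double $\wh\Sigma=\Sigma\cup_S\Sigma$ and the decoration is symmetric. It covers Poisson groups, their symplectic groupoids and Poisson groupoids over products of flag varieties \cite{Alv,Alv2}.

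The proof in \cite{Alv} has three stages. First, the Courant algebroid over the target of the moment map is made into a CA-groupoid \cite[Lemma~3.9]{Alv}. Next, two successive Courant reductions show that the morphism of Manin pairs attached to $\wh\Sigma$ is multiplicative \cite[Prop.~3.11]{Alv}. Finally, one applies a reduction theorem for multiplicative quasi-Hamiltonian spaces \cite[Prop.~2.7]{Alv}, which rests on a theorem about leaf spaces of multiplicative Dirac structures. We know of no other proof in this generality. Related constructions of symplectic and quasi-symplectic groupoids use three-dimensional cobordisms \cite{Sev1}, the gluing of cylinders \cite[\S7]{Mei} or shifted Lagrangian structures \cite{ABC}.

Here we prove the full statement (Theorem~\ref{thm:main}) with none of these three stages. The only results on moduli spaces that we quote are two formulas describing the Poisson bracket, Theorems~\ref{thm:sev} and~\ref{thm:ls}. They hold for every decorated surface and involve neither doubling nor groupoids. They present a covector as a cycle with twisted coefficients, and the bracket as an intersection number plus a term for each marked point. A cycle on $\wh\Sigma$ has two halves $\xi$ and $\eta$, and the second copy of $\Sigma$ has the opposite orientation. The bracket therefore takes the form
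\[ P(\xi,\xi')-P(\eta,\eta') \]
for a single bivector field $P$ on $M$. When two covectors are multiplied, the second half of one can be taken equal to the first half of the other, and the corresponding terms cancel (Proposition~\ref{pro:crit}). The same formula identifies the Poisson structure on the base (Proposition~\ref{pro:base}). We do not treat the results of \cite[\S4]{Alv} on double groupoids and Lie 2-groups.

Several ingredients are due to others. The presentation of the moduli space as a subquotient of the pair groupoid $M\times M$ is that of \cite[Prop.~3.14]{Alv}; we derive it again, together with the smoothness of the groupoid. The description of the quasi-Poisson structure by twisted cycles is \v{S}evera's \cite{Sev2}, following Goldman \cite{Gol}, Massuyeau--Turaev \cite{MT} and \cite{LS1}. Lemma~\ref{lem:glue} is a counterpart for cycles of the sewing construction in \cite[\S4.1]{LS2}. Proposition~\ref{pro:crit} is modelled on the fact that the gauge groupoid of a principal Poisson action is a Poisson groupoid, see \cite[Ex.~1.5.2]{Ste}, \cite{Alv0} and \cite[Lemma~2.3]{LMY}. In our version the bivector field upstairs need not be Poisson, invariant, or tangent to the equivalence relation. This is why no intermediate reductions are needed.

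\section{Preliminaries}

\subsection{Lie groupoids and Poisson groupoids}
Submanifolds are injectively immersed, and Lie subgroups need not be closed. If $f:X\to X'$ is transverse to a submanifold $H$, then $f^{-1}(H)$ carries the manifold structure of the fibre product $X\times_{X'}H$. The source and target maps of a Lie groupoid $\mathcal G$ are written $\mathtt s$ and $\mathtt t$, and the product $xy$ is defined when $\mathtt s(x)=\mathtt t(y)$.

A Poisson bivector field $\Pi$ makes $\mathcal G$ a \emph{Poisson groupoid} \cite{Wei} if the graph $\{(x,y,xy)\}\subset\mathcal G^3$ is coisotropic for $(\Pi,\Pi,-\Pi)$. This means that
\begin{equation}\label{eq:mult}
\Pi(\alpha_{12},\alpha'_{12})+\Pi(\alpha_{23},\alpha'_{23})=\Pi(\alpha_{13},\alpha'_{13})
\end{equation}
whenever $(\alpha_{12},\alpha_{23},-\alpha_{13})$ and $(\alpha'_{12},\alpha'_{23},-\alpha'_{13})$ are conormal to the graph at the same point. A \emph{symplectic groupoid} is a Poisson groupoid for which $\Pi$ is nondegenerate.

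\subsection{Poisson groupoids and equivalence relations}
Let $N$ be a submanifold of a manifold $M$. A \emph{smooth equivalence relation} on $N$ is a Lie subgroupoid $R\rightrightarrows N$ of the pair groupoid $N\times N$, whose product is $(a,b)(b,c)=(a,c)$. The tangent groupoid $TR\subset TN\times TN$ is then an equivalence relation on $TN$, which we denote by $\sim$. If $(a,b)\in R$, then $0_a\sim0_b$. Moreover, every vector in $T_aN$ is equivalent to some vector in $T_bN$, because the projections $R\to N$ are submersions.

Let $q:R\to\mathcal G$ be a morphism of Lie groupoids. A \emph{lift} at $(a,b)\in R$ of a covector $\alpha\in T^*_{q(a,b)}\mathcal G$ is a pair $(\xi,\eta)\in T^*_aM\times T^*_bM$ such that
\[ (q^*\alpha)(u,u')=\xi(u)-\eta(u')\qquad\text{for all }(u,u')\in T_{(a,b)}R. \]
Lifts exist, since a linear form on $T_{(a,b)}R$ extends to $T_aM\times T_bM$.

\begin{prop}\label{pro:crit}
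Suppose that every composable pair in $\mathcal G$ is the image under $q$ of a composable pair in $R$. Let $\Pi$ be a Poisson structure on $\mathcal G$. Suppose that there is a bivector field $P$ on $M$ such that
\begin{equation}\label{eq:diff}
\Pi(\alpha,\alpha')=P(\xi,\xi')-P(\eta,\eta')
\end{equation}
whenever $(\xi,\eta)$ and $(\xi',\eta')$ are lifts of $\alpha$ and $\alpha'$ at the same point of $R$. Then $(\mathcal G,\Pi)$ is a Poisson groupoid.
\end{prop}

\begin{proof}
Write a point of the graph as $(q(a_1,a_2),q(a_2,a_3),q(a_1,a_3))$, and let $(\alpha_{12},\alpha_{23},-\alpha_{13})$ be conormal to the graph there. Since $q$ is a morphism,
\begin{equation}\label{eq:cocycle}
q^*\alpha_{12}(u_1,u_2)+q^*\alpha_{23}(u_2,u_3)=q^*\alpha_{13}(u_1,u_3)
\end{equation}
for all $u_i\in T_{a_i}N$ with $u_1\sim u_2\sim u_3$. We claim that there are $\xi_i\in T^*_{a_i}M$ such that $(\xi_i,\xi_j)$ is a lift of $\alpha_{ij}$ for all $i<j$.

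Choose any lift $(\xi_1,\xi_2)$ of $\alpha_{12}$. If $u_2\sim0_{a_3}$, then also $0_{a_1}\sim u_2$, and \eqref{eq:cocycle} gives $q^*\alpha_{23}(u_2,0)=\xi_2(u_2)$. Hence the linear form
\[ (u_2,u_3)\longmapsto\xi_2(u_2)-q^*\alpha_{23}(u_2,u_3) \]
on $T_{(a_2,a_3)}R$ depends only on $u_3$. Write it as $\xi_3(u_3)$ with $\xi_3\in T^*_{a_3}M$. Then $(\xi_2,\xi_3)$ is a lift of $\alpha_{23}$. Given $u_1\sim u_3$, choose $u_2\in T_{a_2}N$ equivalent to both. Now \eqref{eq:cocycle} gives $q^*\alpha_{13}(u_1,u_3)=\xi_1(u_1)-\xi_3(u_3)$, which proves the claim.

Choose $\xi'_i$ in the same way for a second conormal vector, and put $P_i=P(\xi_i,\xi'_i)$. By \eqref{eq:diff}, equation \eqref{eq:mult} becomes $(P_1-P_2)+(P_2-P_3)=P_1-P_3$.
\end{proof}

\section{Poisson groupoids and flat bundles over doubled surfaces}

We recall the Poisson structure of a decorated moduli space in \S\ref{sec:int} and \S\ref{sec:dec}. The main theorem is stated and proved in \S\ref{sec:double}. Throughout, $G$ is a connected Lie group and $\langle\,,\rangle$ is an $\Ad$-invariant nondegenerate symmetric bilinear form on its Lie algebra $\g$. We use this form to identify $\g^*$ with $\g$.

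\subsection{The intersection pairing}\label{sec:int}
A \emph{marked surface} is a compact oriented surface $\Sigma$ with a finite set $V\subset\partial\Sigma$ that meets every component of $\Sigma$. It is \emph{fully marked} if $V$ meets every boundary circle. The circles that meet $V$ are cut by it into a set $E$ of \emph{edges}, which carry the boundary orientation. A path $\ell$ runs from $\mathtt S(\ell)$ to $\mathtt T(\ell)$, and paths are composed from right to left.

The fundamental groupoid $\Pi_1(\Sigma,V)$ is free on finitely many generators, so
\[ M_{\Sigma,V}=\hom(\Pi_1(\Sigma,V),G) \]
is a manifold, diffeomorphic to a power of $G$. Its points are flat $G$-bundles trivialized over $V$. The \emph{gauge action} of $G^V$ and the \emph{moment map} $\mu:M_{\Sigma,V}\to G^E$ are
\[ (g\rho)(\ell)=g_{\mathtt T(\ell)}\,\rho(\ell)\,g_{\mathtt S(\ell)}^{-1},\qquad \mu(\rho)=(\rho(e))_{e\in E}. \]

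Let $\g_\rho$ be the adjoint local system of $\rho\in M_{\Sigma,V}$. There is a standard identification, natural for maps of pairs,
\begin{equation}\label{eq:cot}
T^*_\rho M_{\Sigma,V}=H_1(\Sigma,V;\g_\rho),
\end{equation}
see \cite[\S5.2]{Sev2}. A relative cycle is a finite sum of paths with ends in $V$, each carrying a flat section of $\g_\rho$. The path $\ell$ whose section has initial value $X\in\g$ corresponds to the covector $\langle X,\rho(\ell)^{-1}d\rho(\ell)\rangle$. It follows that the transpose of the infinitesimal gauge action is the boundary map
\[ \partial=(\partial_v)_{v\in V}:H_1(\Sigma,V;\g_\rho)\to\g^V. \]
The definition of $M_{\Sigma,V}$, the gauge action and \eqref{eq:cot} also make sense when some points of $V$ lie in the interior.

At each $v\in V$, choose one of the two directions along $\partial\Sigma$. Given relative cycles $\xi$ and $\xi'$, \emph{displace} $\xi'$ by sliding its ends a short distance in the chosen directions, and put the two cycles in general position. Their intersection number is
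\[ \sigma(\xi,\xi')=\sum_x\varepsilon_x\langle X_x,X'_x\rangle. \]
Here $x$ runs over the crossings, $\varepsilon_x=\pm1$ is the sign of the crossing, and $X_x,X'_x$ are the values there of the two flat sections. This number depends only on the homology classes and on the directions.

\begin{thm}[{\cite[\S5.2]{Sev2}}]\label{thm:sev}
For every choice of directions, the canonical quasi-Poisson bivector field $\pi_{\Sigma,V}$ of \cite[Thm.~2]{LS1} is given by
\[ \pi_{\Sigma,V}(\xi,\xi')=\tfrac12\bigl(\sigma(\xi,\xi')-\sigma(\xi',\xi)\bigr). \]
\end{thm}

\subsection{Decorations and their Poisson brackets}\label{sec:dec}
Let $\mathfrak d=\g\oplus\overline\g$, where the bar reverses the sign of the form. A \emph{decoration} $(H,\mathcal A)$ of $(\Sigma,V)$ assigns a submanifold $H_e\subset G$ to each edge and a Lagrangian Lie subalgebra $\fa_v\subset\mathfrak d$ to each vertex. It is required that $H=\prod_eH_e$ be a union of orbits of $\mathcal A=\prod_v\fa_v$, where $(X_v\oplus Y_v)_{v}$ acts on $G^E$ by the vector field $(Y^r_{\mathtt T(e)}-X^l_{\mathtt S(e)})_{e}$. The superscripts denote right and left invariant extensions.

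Let $K_v\subset G$ be the connected Lie subgroup with Lie algebra $\mathfrak k_v=\{X\mid X\oplus X\in\fa_v\}$. The \emph{decorated moduli space} is
\[ \fM_G(\Sigma,V)_{H,\mathcal A}=\mu^{-1}(H)\Big/\prod_{v\in V}K_v. \]
Following \cite[\S3.2]{Alv}, we call it \emph{smooth} if $\mu$ is transverse to $H$ and $\prod_vK_v$ acts freely and properly on $\mu^{-1}(H)$. (A clean composition condition for Courant morphisms is also imposed there. We shall not use it.)

For a Lagrangian subspace $\fa\subset\mathfrak d$, put
\[ r_\fa(X-Y,X'-Y')=\tfrac12\langle X+Y,X'-Y'\rangle,\qquad X\oplus Y,\ X'\oplus Y'\in\fa. \]
The right side equals $\frac12(\langle Y,X'\rangle-\langle X,Y'\rangle)$, which is skew-symmetric. So $r_\fa$ is a well defined skew form on $\{X-Y\mid X\oplus Y\in\fa\}$. For $\fa=\fa_v$ this space is $\mathfrak k_v^\perp$. Let $\fa^\vee=\{Y\oplus X\mid X\oplus Y\in\fa\}$. Passing from $X\oplus Y\in\fa$ to $(-Y)\oplus(-X)\in\fa^\vee$ preserves $X-Y$ and negates $X+Y$. Therefore
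\begin{equation}\label{eq:flip}
r_{\fa^\vee}=-r_\fa.
\end{equation}

Suppose that the moduli space is smooth, and let $\rho\in\mu^{-1}(H)$. We say that $\xi\in T^*_\rho M_{\Sigma,V}$ \emph{represents} a covector $\alpha$ at $[\rho]$ if the restriction of $\xi$ to $T_\rho\,\mu^{-1}(H)$ is the pullback of $\alpha$. In that case $\partial_v\xi\in\mathfrak k_v^\perp$ for all $v$.

\begin{thm}[{\cite[Thms.~1.1 and 1.4]{LS2}}]\label{thm:ls}
A smooth decorated moduli space has a canonical Poisson structure $\Pi$. If $\xi,\xi'\in T^*_\rho M_{\Sigma,V}$ represent $\alpha,\alpha'$, then
\begin{equation}\label{eq:bracket}
\Pi(\alpha,\alpha')=\pi_{\Sigma,V}(\xi,\xi')+\sum_{v\in V}r_{\fa_v}(\partial_v\xi,\partial_v\xi').
\end{equation}
\end{thm}

\begin{rema}
This is the Poisson structure used in \cite{Alv}; see \cite[\S3.4.2]{Alv}, where $r_{\fa_v}$ is called $\pi_v$. The overall signs of the two terms in \eqref{eq:bracket} depend on conventions. We treat the terms separately, so the argument holds for any choice.
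\end{rema}

\subsection{Poisson and symplectic groupoids via doubling}\label{sec:double}
Let $(\Sigma,V)$ be a marked surface and let $S\subset E$. Write $W$ for the set of endpoints of the edges in $S$, and put $V_0=V-W$. Let $\wh\Sigma=\Sigma\cup_S\Sigma$ consist of two copies of $\Sigma$ glued along these edges, with inclusions $i_1,i_2:\Sigma\to\wh\Sigma$. Orient it so that $i_1$ preserves the orientation and $i_2$ reverses it. Put $\wh V=i_1(V_0)\cup i_2(V_0)$, and regard $W$ as a subset of $\wh\Sigma$. As in \cite{Alv}, we assume that $(\wh\Sigma,\wh V)$ is a fully marked surface. In particular, every component of $\Sigma$ meets $V_0$.

Split $E-S$ into the set $E'$ of edges with both ends in $V_0$ and the set $E''$ of edges adjacent to $S$. An edge in $E''$ has exactly one end in $W$, since otherwise its two copies would form an unmarked boundary circle. Thus each $e\in E'$ gives two edges of $\wh\Sigma$, while the two copies of each $e\in E''$ join into a single edge.

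\begin{defi}[{\cite[\S3.3]{Alv}}]
A decoration $(\wh H,\wh{\mathcal A})$ of $(\wh\Sigma,\wh V)$ is \emph{symmetric} if its labels have the following form:
\begin{itemize}
\item for $v\in V_0$, the vertices $i_1(v)$ and $i_2(v)$ carry $\fa_v$ and $\fa_v^\vee$;
\item for $e\in E'$, the edges $i_1(e)$ and $i_2(e)$ carry $H_e$ and $H_e^{-1}$;
\item for $e\in E''$, the edge $i_1(e)\cup i_2(e)$ carries a Lie subgroup $H_e$ of $G$.
\end{itemize}
\end{defi}

\begin{thm}[{\cite[Thm.~3.5]{Alv}}]\label{thm:main}
Let $(\wh H,\wh{\mathcal A})$ be a symmetric decoration for which $\fM=\fM_G(\wh\Sigma,\wh V)_{\wh H,\wh{\mathcal A}}$ is smooth. Then $\fM$, with its canonical Poisson structure $\Pi$, is a Poisson groupoid. If $\Pi$ is nondegenerate, it is a symplectic groupoid.
\end{thm}

To describe the base, let $(\check H,\check{\mathcal A})$ be the decoration of $(\Sigma,V_0)$ with $\fa_v$ at each $v\in V_0$, with $H_e$ on each $e\in E'$, and with $G$ on the remaining edges.

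\begin{prop}[{\cite[Prop.~3.8]{Alv}}]\label{pro:base}
The base of $\fM$ is $\fM_G(\Sigma,V_0)_{\check H,\check{\mathcal A}}$, and the target map is Poisson for the canonical Poisson structures.
\end{prop}

We prove Proposition~\ref{pro:base} in \S\ref{sec:base}. Theorem~\ref{thm:main} will follow from Proposition~\ref{pro:crit} and two lemmas, obtained by cutting first flat bundles and then cycles along $S$.

\subsubsection{Cutting flat bundles}
Put $M=M_{\Sigma,V}$ and $K=\prod_{v\in V_0}K_v$, and let $\wh\mu$ be the moment map of $M_{\wh\Sigma,\wh V}$. Every component of $\Sigma$ has an edge outside $S$. Starting from such edges, we can collapse $\Sigma$ onto a graph containing $V$ and the edges in $S$. So $S$ is part of a free generating set of $\Pi_1(\Sigma,V)$, and $a\mapsto(a(e))_{e\in S}$ is a submersion $M\to G^S$. By van Kampen's theorem, the submanifold
\[ C=\{(a,b)\in M\times M\mid a(e)=b(e)\text{ for all }e\in S\} \]
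is $M_{\wh\Sigma,\wh V\cup W}$. Forgetting the trivialization over $W$ gives a map
\[ p:C\to M_{\wh\Sigma,\wh V}. \]
This is a principal bundle for the diagonal gauge action of $G^W$. Indeed, it is trivialized by the holonomies along paths joining each point of $W$ to $\wh V$.

The components of $\wh\mu(p(a,b))$ are
\begin{equation}\label{eq:hol}
\begin{cases}
a(e)\ \text{ and }\ b(e)^{-1}, & e\in E',\\
b(e)^{-1}a(e), & e\in E'',\ \mathtt T(e)\in W,\\
a(e)b(e)^{-1}, & e\in E'',\ \mathtt S(e)\in W.
\end{cases}
\end{equation}
To write the boundary and gluing conditions together, set $H_e=\{1\}$ for $e\in S$, and let
\[ F=S\cup E'',\qquad L=\prod_{e\in F}H_e,\qquad H'=\prod_{e\in E'}H_e. \]
Thus $L$ is a Lie subgroup of $G^F$. Define $\nu:M\to G^{E'}$ by $\nu(a)_e=a(e)$. Define $\phi:M\to G^F$ by $\phi(a)_e=a(e)$ if $\mathtt T(e)\in W$, and by $\phi(a)_e=a(e)^{-1}$ otherwise. With $N=\nu^{-1}(H')$, formula \eqref{eq:hol} shows that
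\[ R:=p^{-1}\bigl(\wh\mu^{-1}(\wh H)\bigr)=\{(a,b)\in N\times N\mid\phi(b)^{-1}\phi(a)\in L\}. \]
This is an equivalence relation on $N$. Since $\fa_v$ and $\fa_v^\vee$ determine the same group $K_v$, we have
\begin{equation}\label{eq:quot}
\fM=R/(K\times K\times G^W),\qquad (k,k',g)\cdot(a,b)=(kga,k'gb).
\end{equation}
This action is free and proper, because the actions of $G^W$ on $R$ and of $K\times K$ on $R/G^W=\wh\mu^{-1}(\wh H)$ are. Let $q:R\to\fM$ be the quotient map, and put $B=K\times G^W$.

\begin{lem}\label{lem:gpd}
The set $N$ is a submanifold of $M$, and $R$ is a smooth equivalence relation on it. There is a Lie groupoid structure $\fM\rightrightarrows N/B$ for which $q$ is a morphism that is surjective on composable pairs.
\end{lem}

\begin{proof}
\emph{Step (1): the relation.} The manifold $R$ is the preimage of $H'\times H'\times L$ under the map
\[ \Psi(a,b)=\bigl(\nu(a),\nu(b),\phi(b)^{-1}\phi(a)\bigr) \]
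on $M\times M$. The components of $\Psi$ indexed by $S$ form a submersion whose fibre over the identity is $C$. On $C$, the other components are those of $\wh\mu\circ p$, some of them inverted. Since $\wh\mu$ is transverse to $\wh H$, it follows that $\Psi$ is transverse to $H'\times H'\times L$.

Let $\theta=\phi^{-1}d\phi\in\Omega^1(M,\g^F)$, and let $\mathfrak l$ be the Lie algebra of $L$. For $a\in N$, the differential of $\Psi$ at $(a,a)$ is
\[ (u,u')\longmapsto\bigl(T\nu(u),T\nu(u'),\theta(u-u')\bigr). \]
Transversality at these points implies that $\nu$ is transverse to $H'$, so that $N$ is a submanifold, and that
\begin{equation}\label{eq:onto}
\theta(T_aN)+\mathfrak l=\g^F\qquad\text{for all }a\in N.
\end{equation}
At an arbitrary point $(a,b)\in R$ we have
\[ T_{(a,b)}R=\{(u,u')\in T_aN\times T_bN\mid\theta(u)-\Ad_{\phi(a)^{-1}\phi(b)}\theta(u')\in\mathfrak l\}. \]
By \eqref{eq:onto}, every $u'\in T_bN$ occurs in such a pair. So the source map $R\to N$ is a submersion. The other structure maps are smooth because $L$ is a Lie group.

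\emph{Step (2): the quotient.} The action of $B$ on $N$ is that of the closed subgroup $\{(k,k,g)\}$ in \eqref{eq:quot} on the units of $R$. Hence it is free and proper, and $N\to N/B$ is a principal bundle. Define
\[ \mathtt t(q(a,b))=[a],\qquad\mathtt s(q(a,b))=[b],\qquad q(a,b)\,q(b,c)=q(a,c). \]
If $\mathtt s(x)=\mathtt t(y)=[b]$, then by \eqref{eq:quot} we can write $x=q(a,b)$ and $y=q(b,c)$. Since $B$ acts freely on $N$, the choice of $b$ determines $a$ and $c$ up to the action of $K$. If $b$ is replaced by $kgb$, then $a$ and $c$ can be replaced by $ga$ and $gc$. None of these changes affects $q(a,c)$, so the product is well defined. Every string of composable arrows lifts to $R$ in this way, so the groupoid axioms are inherited from $R$.

The maps $q$ and $N\to N/B$ are surjective submersions. Hence the unit and inversion maps are smooth, and $\mathtt s,\mathtt t$ are submersions by Step (1). Finally, local sections of $q$ give $x=q(a,b)$ and $y=q(b',c')$ with $(a,b)$ and $(b',c')$ depending smoothly on the composable pair $(x,y)$. The unique $h\in B$ with $b=hb'$ also depends smoothly on it, and therefore so does $xy=q(a,hc')$.
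\end{proof}

\subsubsection{Cutting cycles}
Fix $(a,b)\in C$. Call a pair $(\xi,\eta)\in T^*_aM\times T^*_bM$ \emph{matched} if $\partial_w\xi=\partial_w\eta$ for all $w\in W$. The adjoint local system of $p(a,b)$ restricts to $\g_a$ and $\g_b$ on the two halves of $\wh\Sigma$. For a matched pair, the chain
\[ \xi\#\eta=i_1\xi-i_2\eta \]
has no boundary at $W$. It is therefore a cycle of $(\wh\Sigma,\wh V)$, and defines a covector at $p(a,b)$. By the naturality of \eqref{eq:cot},
\begin{equation}\label{eq:pull}
p^*(\xi\#\eta)(u,u')=\xi(u)-\eta(u')\qquad\text{for all }(u,u')\in T_{(a,b)}C.
\end{equation}
In particular, this covector does not depend on the cycles chosen for $\xi$ and $\eta$.

\begin{lem}\label{lem:glue}
For any two matched pairs at $(a,b)$,
\[ \pi_{\wh\Sigma,\wh V}(\xi\#\eta,\xi'\#\eta')=\pi_{\Sigma,V}(\xi,\xi')-\pi_{\Sigma,V}(\eta,\eta'). \]
\end{lem}

\begin{proof}
Choose the directions on $(\Sigma,V)$ so that every $w\in W$ slides into an edge of $S$. At $i_1(v)$ and $i_2(v)$, for $v\in V_0$, use the images of the direction at $v$. Displace $\xi'$ and $\eta'$. This extends both of them at each $w\in W$ by the same segment of $S$, carrying the same flat section, and these segments cancel in $i_1\xi'-i_2\eta'$. So the displaced cycles glue to the displacement of $\xi'\#\eta'$.

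Take all paths in general position and touching $\partial\Sigma$ only at their ends. Then $\xi\#\eta$ meets the glued edges only in $W$, while the displaced $\xi'\#\eta'$ avoids $W$. Hence every crossing lies in the interior of one of the two halves. The crossings in $i_1(\Sigma)$ contribute $\sigma(\xi,\xi')$. In $i_2(\Sigma)$ the two minus signs cancel and the orientation is reversed, so the crossings there contribute $-\sigma(\eta,\eta')$. Thus
\[ \sigma(\xi\#\eta,\xi'\#\eta')=\sigma(\xi,\xi')-\sigma(\eta,\eta'). \]
Now take skew-symmetric parts and apply Theorem~\ref{thm:sev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $v\in V_0$, extend $r_{\fa_v}$ in any way to a skew form $r_v$ on $\g$. Define a bivector field on $M$ by
\[ P(\xi,\xi')=\pi_{\Sigma,V}(\xi,\xi')+\sum_{v\in V_0}r_v(\partial_v\xi,\partial_v\xi'). \]
By Lemma~\ref{lem:gpd} and Proposition~\ref{pro:crit}, it suffices to verify \eqref{eq:diff}.

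Let $(\xi,\eta)$ be a lift of $\alpha$ at $(a,b)\in R$. The $G^W$-orbit of $(a,b)$ lies in a fibre of $q$, so $(\xi,-\eta)$ vanishes on its tangent space. This says that $(\xi,\eta)$ is matched. By \eqref{eq:pull}, the covector $p^*(\xi\#\eta)$ restricts to $q^*\alpha$ on $T_{(a,b)}R$. Since $p:R\to\wh\mu^{-1}(\wh H)$ is a submersion, $\xi\#\eta$ represents $\alpha$. Its boundary is $\partial_v\xi$ at $i_1(v)$ and $-\partial_v\eta$ at $i_2(v)$. The same applies to a lift $(\xi',\eta')$ of $\alpha'$ at $(a,b)$, so \eqref{eq:bracket} gives
\[ \Pi(\alpha,\alpha')=\pi_{\wh\Sigma,\wh V}(\xi\#\eta,\xi'\#\eta')+\sum_{v\in V_0}\bigl(r_{\fa_v}(\partial_v\xi,\partial_v\xi')+r_{\fa_v^\vee}(\partial_v\eta,\partial_v\eta')\bigr). \]
By Lemma~\ref{lem:glue} and \eqref{eq:flip}, the right side is $P(\xi,\xi')-P(\eta,\eta')$. So $(\fM,\Pi)$ is a Poisson groupoid, and hence a symplectic groupoid when $\Pi$ is nondegenerate.
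\end{proof}

\subsection{The Poisson structure on the base}\label{sec:base}
The bracket on the base is the case $\eta=\eta'=0$ of \eqref{eq:diff}.

\begin{proof}[Proof of Proposition~\ref{pro:base}]
We have $M_{\Sigma,V_0}=M/G^W$, and the preimage of $\check H$ under its moment map is $N/G^W$. The proof of Lemma~\ref{lem:gpd} shows that $\nu$ is transverse to $H'$ and that $B$ acts freely and properly on $N$. So $\fM_G(\Sigma,V_0)_{\check H,\check{\mathcal A}}$ is smooth and equal to $N/B$.

Let $(a,b)\in R$, and let $\xi,\xi'$ be cycles of $(\Sigma,V_0)$ with coefficients in $\g_a$ that represent covectors $\lambda,\lambda'$ at $[a]$. Regard them as cycles of $(\Sigma,V)$. Then $(\xi,0)$ and $(\xi',0)$ are lifts of $\mathtt t^*\lambda$ and $\mathtt t^*\lambda'$ at $(a,b)$, so $\Pi(\mathtt t^*\lambda,\mathtt t^*\lambda')=P(\xi,\xi')$. These cycles have no ends in $W$, so their intersection numbers on $(\Sigma,V)$ and on $(\Sigma,V_0)$ agree. Hence $P(\xi,\xi')$ is the right side of \eqref{eq:bracket} for $(\Sigma,V_0)$.
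\end{proof}

\subsection{An example}
In the simplest case, \eqref{eq:diff} is the usual formula for a coboundary Poisson group.

\begin{exa}
Let $\Sigma$ be a triangle, let $S$ consist of one side, and let $v$ be the opposite vertex. Label the other two sides with $G$, and suppose that $\fa_v$ is complementary to the diagonal of $\mathfrak d$. Then $r=r_{\fa_v}$ is defined on all of $\g$. If $e$ is the edge ending at $v$, the map $q(a,b)\mapsto g=a(e)b(e)^{-1}$ identifies $\fM$ with the group $G$.

The covector $\alpha_X=\langle X,g^{-1}dg\rangle$ has a lift $(\xi,\eta)$ in which both cycles are the path $e$ with initial value $\Ad_{b(e)}^{-1}X$. Thus $\partial_v\xi=\Ad_gX$ and $\partial_v\eta=X$. The path $e$ can be displaced off itself, so there are no crossings, and \eqref{eq:diff} reads
\[ \Pi(\alpha_X,\alpha_{X'})=r(\Ad_gX,\Ad_gX')-r(X,X'). \]
So $\Pi$ is the right invariant extension of $r$ minus its left invariant extension; compare \cite[\S3.5]{Alv}.
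\end{exa}

\end{document}
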